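# A short proof of trajectorial entropy dissipation for McKean–Vlasov diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tschiderer and Yeung found the semimartingale decomposition of the time-reversed relative entropy process of a McKean–Vlasov diffusion. We give a short proof of their theorem, including its perturbed version, from textbook tools and under weaker hypotheses. By Liouville's formula, the density of the diffusion along its path is, up to an explicit factor, the likelihood ratio of a change of measure. The backward Brownian motion, the decomposition and the $L^2$ bound all follow from this one identity. The proof uses no Fokker–Planck equation, parabolic regularity, time-reversal theorem or calculus on Wasserstein space.

## 1. The theorem

Fix $T>0$ and an $n$-dimensional Brownian motion $B$. We assume:

**(H1)** $V,W,\beta\in C^2(\mathbb R^n)$ have bounded second derivatives, and $W$ is even.

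**(H2)** $X_0$ is independent of $B$ and has a density $p_0>0$, with $\mathbb E|X_0|^2<\infty$ and $\mathbb E|\log p_0(X_0)|<\infty$.

Let $X$ be the solution of the McKean–Vlasov equation
$$
dX_t=b_t(X_t)\,dt+\sqrt2\,dB_t,\qquad b_t=-\nabla(V+\beta+K_t),\qquad K_t=W*P_t,\qquad P_t=\operatorname{Law}(X_t),
$$
with $\mathbb E\sup_{t\le T}|X_t|^2<\infty$. It exists and is unique because the drift is Lipschitz in the state and, for the quadratic Wasserstein distance, in the law [CD, Theorem 4.21]. The function $\beta$ is a perturbation, and the main case is $\beta=0$.

A bar reverses time: $\bar X_s=X_{T-s}$, $\bar b_s=b_{T-s}$, and so on. The exception is $\bar B$, which is defined in (1) below. Let $(\mathcal G_s)_{0\le s\le T}$ be the augmented filtration generated by $\bar X$.

Write $p_t$ for the density of $P_t$. Following [TY], put
$$
\ell_t^{\downarrow}=p_te^{V},\qquad \ell_t=p_te^{V+K_t/2},\qquad \ell_t^{\uparrow}=p_te^{V+K_t},
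$$
$$
\theta_t=2\nabla\log\ell_t^{\downarrow}-\nabla V+\nabla K_t+\nabla\beta,\qquad
C_t(x)=\int\nabla W(x-y)\cdot\theta_t(y)\,P_t(dy),
$$
$$
I_t=|\nabla\log\ell_t^{\downarrow}|^2+\tfrac12|\nabla K_t|^2+\tfrac12\nabla K_t\cdot\big(2\nabla\log\ell_t^{\downarrow}+\nabla V+\nabla\beta\big)-\tfrac12C_t+\nabla V\cdot\nabla\beta-\Delta\beta .
$$
Then $\bar I_s(\bar X_s)$ is the Fisher information process of [TY]. Throughout, $\nabla\log p_t$ means $\nabla p_t/p_t$, where $\nabla p_t$ is the weak gradient. Its existence is part of the conclusion.

**Theorem 1.** *Assume (H1) and (H2). Every $P_t$ has a positive density $p_t$ with $\mathbb E|\log p_t(X_t)|<\infty$, and $p_t\in W^{1,1}(\mathbb R^n)$ for almost every $t$. Moreover:*

**(a)** *The process*
$$
\bar B_s=B_{T-s}-B_T-\sqrt2\int_0^s\nabla\log\bar p_u(\bar X_u)\,du,\qquad 0\le s\le T,\tag{1}
$$
*is a $(\mathcal G_s)$-Brownian motion.*

**(b)** *The process $M_s=\sqrt2\int_0^s\nabla\log\bar\ell_u(\bar X_u)\cdot d\bar B_u$ is an $L^2$-bounded martingale. With $F_s=\int_0^s\bar I_u(\bar X_u)\,du$, we have for each $s\in[0,T]$, almost surely,*
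$$
\log\bar\ell_s(\bar X_s)-\log\bar\ell_0(\bar X_0)=M_s+F_s.\tag{2}
$$
*This holds for any choice of the densities. For a choice that is continuous on $(0,T)\times\mathbb R^n$, it holds almost surely for all $s\in[0,T]$ at once.*

**(c)** *We have $\mathbb E\int_0^T|I_t(X_t)|\,dt<\infty$, and*
$$
\mathbb EF_s=\int_0^s\mathbb E\Big[\Big(|\nabla\log\bar\ell_u^{\uparrow}|^2+\nabla(V+\bar K_u)\cdot\nabla\beta-\Delta\beta\Big)(\bar X_u)\Big]\,du<\infty .
$$

For $\beta=0$, this contains the main theorem of Tschiderer and Yeung [TY, Theorem 3.1], and the integrand in (c) is their relative Fisher information. Their potentials are smooth with Lipschitz gradients, so (H1) holds. Their initial law has a positive density, finite second moment and finite free energy. Since the potentials grow at most quadratically, (H2) holds. They work with the classical version of the density, for which weak and classical gradients agree and the last sentence of (b) applies.

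Their perturbed result [TY, Theorem 3.9] switches on $\beta$ at a time $t_0$. By the case $\beta=0$, the law at time $t_0$ again satisfies (H2). That result is therefore Theorem 1 after a shift of time.

## 2. Previous work and what is new

Fontbona and Jourdain [FJ] introduced the backward-martingale approach to entropy dissipation. Karatzas, Schachermayer and Tschiderer [KST] developed it for $W=0$, and [TY] treated interacting diffusions. Later papers, such as [KY, T, LW], carry the trajectorial approach to other equations. The simplest proof of the interacting theorem that I know in the literature is still that of [TY].

That proof handles four tasks with four separate sets of tools.

| Task | In [TY] | Here |
|---|---|---|
| The density and its gradient | Classical solvability of the PDE, adapting [R] (Lemma 2.2) | A change of variables and a first-order Taylor expansion |
| The backward Brownian motion | The Haussmann–Pardoux theorem [HP] (Lemma 4.1) | Girsanov's theorem for one likelihood ratio $Z$ |
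| The decomposition | Lions derivatives, Itô's formula for flows of measures, and the PDE for $\log\ell^\downarrow$ (Proposition 4.4) | The logarithm of $Z$, and the ordinary Itô formula for $V+K_t/2$ |
| The $L^2$ bound | Entropy relative to reversible Brownian motion, the chain rule in both time directions (Lemmas 4.6 and 4.7), and a bound from [F1] | A stochastic exponential and $\log y\le y$ |

One can shorten the argument of [TY] by freezing the marginals, which removes the Lions derivatives. One can also quote [F2] or [CCGL] for both the time reversal and the finite Fisher information. This route still rests on those theorems. It also needs parabolic regularity in order to apply Itô's formula to $\log p$, and a separate limit at $t=0$, where $p_0$ is only measurable.

**What is new** is a proof that needs none of these inputs. We never apply Itô's formula to $p$. Instead we identify the process to be decomposed as a likelihood ratio, in (7) below, and obtain its dynamics and the time reversal together on the closed interval $[0,T]$.

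The statement also improves in two small ways. The potentials need only be $C^2$, with no sign condition and no growth conditions on higher derivatives. The integrability of $I$, which is an extra hypothesis in [TY, Corollaries 3.6 and 3.11], always holds.

Several ideas in the proof are classical.

- Pardoux [P] treated time reversal as an enlargement of the filtration of the reversed noise.
- The process $Z$ is a conditional density in the sense of Jacod [J], and $\mathbb Q$ below is the decoupling measure of [FI, AIS].
- Transporting densities by the Jacobian of a stochastic flow is standard [K].
- Step 4 is a form of the duality argument of Nelson [N] and Föllmer [F2].
- For smooth densities, formula (4) follows from Itô's formula and the Fokker–Planck equation; see, for example, [KHG].

**Tools.** We use Itô's formula, Girsanov's theorem and the following three textbook facts.

1. *Liouville's formula* [H, Chapter V]. Suppose $c_t(x)$ and $D_xc_t(x)$ are jointly continuous and $D_xc$ is bounded. Then the flow of $\dot x=c_t(x)$ from time $r$ to time $t$ is a $C^1$ diffeomorphism of $\mathbb R^n$, with Jacobian determinant $\exp\int_r^t\operatorname{div}c_u(x_u)\,du$.
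2. *Martingale representation* [JS, Section III.4]. Consider the augmented filtration generated by a Brownian motion $N$ and an independent initial random vector. It is right-continuous, and every martingale has a continuous version $Z_0+\int H\cdot dN$, with $H$ predictable and $\int_0^T|H_u|^2du<\infty$ almost surely.
3. *Lebesgue differentiation* [DU, Section II.2]. If $h$ is a Bochner integrable function with values in a Hilbert space, then $\varepsilon^{-1}\int_s^{s+\varepsilon}h_u\,du\to h_s$ as $\varepsilon\downarrow0$, for almost every $s$.

## 3. The log-density along a reversed diffusion

The interaction plays no role in this section.

**Proposition 2.** *Let $b_t(x)$ and $D_xb_t(x)$ be continuous on $[0,T]\times\mathbb R^n$, with $D_xb$ bounded. Let $dX_t=b_t(X_t)\,dt+\sqrt2\,dB_t$, and assume (H2).*

*Then every $X_t$ has a positive density $p_t$ with $\log p_t(X_t)\in L^1$. For almost every $t$, we have $p_t\in W^{1,1}(\mathbb R^n)$, and $\sigma_t=\nabla p_t/p_t$ satisfies*
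$$
\mathbb E[f(X_t)\sigma_t(X_t)]=-\mathbb E[\nabla f(X_t)]\quad\text{for all } f\in C^1(\mathbb R^n)\text{ with bounded gradient}.\tag{3}
$$
*Moreover $\mathbb E\int_0^T|\sigma_t(X_t)|^2dt<\infty$, the process (1) is a $(\mathcal G_s)$-Brownian motion, and for each $s\in[0,T]$, almost surely,*
$$
\log\bar p_s(\bar X_s)-\log\bar p_0(\bar X_0)=\sqrt2\int_0^s\bar\sigma_u(\bar X_u)\cdot d\bar B_u+\int_0^s\big(|\bar\sigma_u|^2+\operatorname{div}\bar b_u\big)(\bar X_u)\,du.\tag{4}
$$

*Proof.* The drift has linear growth, so $\mathbb E\sup_t|X_t|^2<\infty$ by Gronwall's lemma.

**Step 1: a likelihood ratio.** For a fixed path of $B$, the function $Y=X-\sqrt2B$ solves the ordinary differential equation $\dot Y_t=b_t(Y_t+\sqrt2B_t)$. Hence $X_t=\Phi_{r,t}(X_r)$ for $r\le t$, where $\Phi_{r,t}$ is a $C^1$ diffeomorphism determined by the increments of $B$ on $[r,t]$. Liouville's formula gives
$$
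\det D\Phi_{r,t}(X_r)=\exp\int_r^t\operatorname{div}b_u(X_u)\,du .
$$
These increments are independent of $X_r$. So if $X_r$ has a positive density $p_r$, then conditionally on the increments $X_t$ has the positive density
$$
\rho_{r,t}=\frac{p_r}{\det D\Phi_{r,t}}\circ\Phi_{r,t}^{-1}.
$$
Taking $r=0$ and averaging shows that every $X_t$ has a positive density $p_t$. We choose it positive and finite everywhere.

Let $N_s=B_{T-s}-B_T$. This is a Brownian motion in its own filtration, and its restriction $N_{[0,s]}$ records the increments of $B$ on $[T-s,T]$. The equation for $X$ reads
$$
\bar X_s=\bar X_0-\int_0^s\bar b_u(\bar X_u)\,du+\sqrt2N_s.\tag{5}
$$
Thus the path $\bar X_{[0,s]}$ determines $N_{[0,s]}$. Conversely, it is determined by $N_{[0,s]}$ together with either of its endpoints. So, up to null sets,
$$
\mathcal G_s\text{ is generated by }(\bar X_0,N_{[0,s]}),\text{ and also by }(\bar X_s,N_{[0,s]}).\tag{6}
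$$

The joint law of $(X_T,N_{[0,s]})$ has the positive density $\rho_{T-s,T}/p_T$ with respect to the product of its marginals. Evaluated at the random pair itself, this density is
$$
\boxed{\,Z_s=\frac{\bar p_s(\bar X_s)}{\bar p_0(\bar X_0)}\exp\Big(-\int_0^s\operatorname{div}\bar b_u(\bar X_u)\,du\Big).}\tag{7}
$$
Therefore $d\mathbb Q=Z_T^{-1}d\mathbb P$ defines an equivalent probability measure under which $X_T$ and $N$ keep their laws and are independent. By (6), $Z_s$ is the density of $\mathbb P$ with respect to $\mathbb Q$ on $\mathcal G_s$.

**Step 2: its logarithm.** Under $\mathbb Q$, the process $Z$ is a martingale in the filtration generated by the Brownian motion $N$ and the independent vector $X_T$. By martingale representation, it has a continuous version $1+\int H\cdot dN$. This version never vanishes, because a nonnegative martingale stays at zero once it gets there, and $Z_T>0$. With $h=H/(\sqrt2Z)$ we get
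$$
\log Z_s=\sqrt2\int_0^sh_u\cdot dN_u-\int_0^s|h_u|^2du .
$$
By Girsanov's theorem,
$$
\widetilde B_s=N_s-\sqrt2\int_0^sh_u\,du\tag{8}
$$
is a $(\mathcal G_s)$-Brownian motion under $\mathbb P$. In terms of it,
$$
\log Z_s=L_s+A_s,\qquad L_s=\sqrt2\int_0^sh_u\cdot d\widetilde B_u,\qquad A_s=\int_0^s|h_u|^2du.\tag{9}
$$
From now on we work under $\mathbb P$. It remains to show that $\mathbb EA_T<\infty$ and to identify $h$.

**Step 3: the $L^2$ bound.** Since $\langle L\rangle=2A$, the variable $S=\exp(-L_T/2-A_T/4)$ is the terminal value of a stochastic exponential. Hence $\mathbb ES\le1$. By (9) and $\log y\le y$,
$$
A_T=2\log Z_T+4\log S\le2\log Z_T+4S .
$$
By (7) and the same inequality with $y=e^{-|X_T|^2}/p_T(X_T)$,
$$
\log Z_T\le\log p_0(X_0)+|X_T|^2+\frac{e^{-|X_T|^2}}{p_T(X_T)}+T\|\operatorname{div}b\|_\infty .
$$
The fraction has expectation $\pi^{n/2}$, and the other terms are integrable. Thus $\mathbb EA_T<\infty$.

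**Step 4: identification of $h$.** By Step 3, $s\mapsto h_s$ belongs to $L^2([0,T];L^2(\mathbb P))$. So for almost every $s<T$,
$$
\varepsilon^{-1}\int_s^{s+\varepsilon}h_u\,du\longrightarrow h_s\quad\text{in }L^2(\mathbb P).
$$
Fix such an $s$ and put $t=T-s$. Let $f\in C^1$ have bounded gradient, and let $G$ be a bounded measurable function of $N_{[0,s]}$. Put $\delta=B_t-B_{t-\varepsilon}=-(N_{s+\varepsilon}-N_s)$. We compute $\mathbb E[Gf(X_t)\delta]$ in both directions of time.

*Backward.* The variable $Gf(X_t)$ is square integrable and $\mathcal G_s$-measurable, so it is orthogonal to $\widetilde B_{s+\varepsilon}-\widetilde B_s$. By (8),
$$
\mathbb E[Gf(X_t)\delta]=-\sqrt2\,\varepsilon\,\mathbb E[Gf(X_t)h_s]+o(\varepsilon).
$$

*Forward.* We have $X_t-X_{t-\varepsilon}=\sqrt2\,\delta+R$ with $\|R\|_{L^2}=O(\varepsilon)$. Let $a$ be the average of $\nabla f$ on the segment from $X_{t-\varepsilon}$ to $X_t$. It is bounded, and $a-\nabla f(X_{t-\varepsilon})\to0$ in $L^4$ by bounded convergence. Since $\|\delta\|_{L^4}=O(\sqrt\varepsilon)$,
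$$
f(X_t)-f(X_{t-\varepsilon})=a\cdot(\sqrt2\,\delta+R)=\sqrt2\,\nabla f(X_{t-\varepsilon})\cdot\delta+o(\sqrt\varepsilon)\quad\text{in }L^2 .
$$
Now $G$ is independent of $(X_t,\delta)$, and $\delta$ is independent of $X_{t-\varepsilon}$. Hence
$$
\mathbb E[Gf(X_t)\delta]=\sqrt2\,\varepsilon\,\mathbb E[G]\,\mathbb E[\nabla f(X_t)]+o(\varepsilon).
$$

Comparing the two computations gives
$$
\mathbb E[Gf(X_t)h_s]=-\mathbb E[G]\,\mathbb E[\nabla f(X_t)].\tag{10}
$$
Write $\mathbb E[h_s\mid X_t]=g(X_t)$. For $G=1$, (10) says that $\int fg\,p_t\,dx=-\int(\nabla f)\,p_t\,dx$. So $p_t$ has the weak gradient $gp_t\in L^1$, that is, $g=\sigma_t$, and (3) holds.

For general $G$, equations (3) and (10) and the independence of $G$ and $X_t$ give
$$
\mathbb E\big[Gf(X_t)\big(h_s-\sigma_t(X_t)\big)\big]=0 .
$$
The variable $h_s-\sigma_t(X_t)$ is integrable and $\mathcal G_s$-measurable. By the second description of $\mathcal G_s$ in (6) and the monotone class theorem, it vanishes almost surely.

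Thus $h_s=\bar\sigma_s(\bar X_s)$ almost surely, for almost every $s$. (For a jointly measurable version of $\sigma$, take the almost everywhere limit of the continuous functions $(t,x)\mapsto\nabla\log\mathbb E\varphi_k(x-X_t)$, where $\varphi_k$ are standard mollifiers.) It follows that $\widetilde B=\bar B$, that Step 3 is the stated bound on $\sigma$, and that (7) and (9) give (4).

Finally, the right side of (4) is integrable. Taking $s=T$ and using (H2) gives $\log p_T(X_T)\in L^1$, and then (4) gives $\log p_t(X_t)\in L^1$ for every $t$. ∎

## 4. Proof of Theorem 1

We have $K_t(x)=\mathbb EW(x-X_t)$. By dominated convergence, $K$, $\nabla K$ and $\nabla^2K$ are continuous in $(t,x)$, and $\nabla^2K$ is bounded. So Proposition 2 applies to $b_t=-\nabla(V+\beta+K_t)$. This proves (a) and the assertions about $p_t$.

Put $\Psi_t=V+\frac12K_t$, so that $\log\ell_t=\log p_t+\Psi_t$. Substituting $\nabla\log\ell_t^\downarrow=\sigma_t+\nabla V$ in the definitions and expanding gives
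$$
\theta_t=2\sigma_t-b_t,\qquad I_t=|\sigma_t|^2+\theta_t\cdot\nabla\Psi_t-\tfrac12C_t-\Delta\beta.\tag{11}
$$
By (1) and (5), $d\bar X_s=\bar\theta_s(\bar X_s)\,ds+\sqrt2\,d\bar B_s$.

**Integrability.** The field $\sigma$ lies in $L^2(dt\,P_t(dx))$ by Proposition 2. So do $\nabla V$, $\nabla K$ and $\nabla\beta$, by linear growth. Likewise $\nabla W(x-y)$ lies in $L^2(dt\,P_t(dx)P_t(dy))$. Hence $M$ is an $L^2$-bounded martingale. The Cauchy–Schwarz inequality gives $\mathbb E\int_0^T|I_t(X_t)|\,dt<\infty$ and justifies the use of Fubini's theorem below.

**Proof of (b).** Apply Itô's formula to $W(x-X_t)$ for fixed $x$, and take expectations. The stochastic integral has mean zero because $\nabla W$ has linear growth. We obtain
$$
\partial_tK_t(x)=\Delta K_t(x)-\mathbb E[\nabla W(x-X_t)\cdot b_t(X_t)].
$$
The right side is continuous, so $K\in C^{1,2}$. Applying (3) to the components of $\nabla W(x-\cdot)$ gives $\mathbb E[\nabla W(x-X_t)\cdot\sigma_t(X_t)]=\Delta K_t(x)$. Since $\theta=2\sigma-b$, it follows that for almost every $t$ and all $x$,
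$$
\partial_tK_t(x)=C_t(x)-\Delta K_t(x).
$$
Hence $-\partial_t\Psi+\Delta\Psi=\Delta V+\Delta K-\frac12C$. Itô's formula along $\bar X$ now gives
$$
d\bar\Psi_s(\bar X_s)=\sqrt2\,\nabla\bar\Psi_s(\bar X_s)\cdot d\bar B_s+\big(\bar\theta_s\cdot\nabla\bar\Psi_s+\Delta V+\Delta\bar K_s-\tfrac12\bar C_s\big)(\bar X_s)\,ds .
$$
Add this to (4). Since $\operatorname{div}b=-\Delta V-\Delta K-\Delta\beta$, the total drift is $\bar I_s(\bar X_s)$ by (11). This proves (2).

Changing $p_t$ on a Lebesgue null set changes $p_t(X_t)$ only on a null event, so (2) holds for any choice of the densities. If the choice is continuous on $(0,T)\times\mathbb R^n$, the exponentials of both sides of (2) are continuous in $s\in(0,T)$. Using (2) at rational $s$ and at $s=T$ then gives it for all $s$ at once.

**Proof of (c).** Since $\nabla W$ is odd,
$$
\mathbb E\,C_t(X_t)=\iint\nabla W(x-y)\cdot\theta_t(y)\,P_t(dx)P_t(dy)=-\mathbb E[(\nabla K_t\cdot\theta_t)(X_t)].
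$$
Put $U_t=V+K_t$, so that $\theta_t=2\sigma_t+\nabla U_t+\nabla\beta$. By (11),
$$
\begin{aligned}
\mathbb E\,I_t(X_t)&=\mathbb E\big[\big(|\sigma_t|^2+\theta_t\cdot\nabla U_t-\Delta\beta\big)(X_t)\big]\\
&=\mathbb E\big[\big(|\sigma_t+\nabla U_t|^2+\nabla U_t\cdot\nabla\beta-\Delta\beta\big)(X_t)\big].
\end{aligned}
$$
As $\sigma_t+\nabla U_t=\nabla\log\ell_t^\uparrow$, integration over $t\in[T-s,T]$ proves (c). ∎
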